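\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\HK}{\mathsf{H\kern-3pt K}}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\sfc}{\mathsf c}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\essinf}{ess\,inf}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Convergence and non-convergence of the Minimizing Movement scheme for a class of scalar reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

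\begin{document}
\maketitle

\begin{abstract}
We study the Minimizing Movement scheme in the Hellinger-Kantorovich distance for
\[
\partial_tu=\Lambda\dv[u(\nabla F'(u)+\nabla V)]-\Sigma(F'(u)+V)u\quad\text{in }(0,\infty)\times\Omega,
\]
with no-flux boundary condition and a Lipschitz potential $V$. Flei{\ss}ner showed that subsequences of discrete solutions converge to weak solutions. We extend this to all convex, lower semicontinuous, superlinear $F$ and all bounded open sets $\Omega\subset\R^d$. For a large class of energies, with no geodesic convexity, we then prove that the whole scheme converges strongly in $L^1$ from every integrable initial datum. The limit is a continuous order-preserving semigroup, also in cases in which weak solutions are not unique. For $F(s)=s^m$ and $d\ge3$ the result is sharp: the scheme converges for all Lipschitz potentials if and only if $m\le2$. For every $m>2$ we construct a Lipschitz potential and a smooth initial datum for which no Minimizing Movement exists.
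\end{abstract}

\section*{Introduction}

De Giorgi \cite{DG} proposed to describe evolutions by iterated minimization. Given an energy $\cE$ on a metric space with distance $\mathsf d$ and a step size $\tau>0$, one solves
\begin{equation}\label{scheme}
u^0_\tau:=u_0,\qquad u^n_\tau\ \text{ minimizes }\ \Phi(\tau,u^{n-1}_\tau,\cdot):=\cE(\cdot)+\frac1{2\tau}\mathsf d(\cdot,u^{n-1}_\tau)^2 .
\end{equation}
The step function $u_\tau(t):=u_\tau^{\lceil t/\tau\rceil}$ is called a \emph{discrete solution}.

\begin{dfn}[\cite{DG}]
The set $\mathrm{MM}(\Phi;u_0)$ of Minimizing Movements consists of the pointwise limits of discrete solutions as $\tau\downarrow0$. The set $\mathrm{GMM}(\Phi;u_0)$ of Generalized Minimizing Movements consists of their pointwise limits along sequences $\tau_k\downarrow0$.
\end{dfn}

Generalized Minimizing Movements exist by compactness \cite{AGS}. The existence of a Minimizing Movement says more, namely that the outcome does not depend on the choice of step sizes. It is usually derived from geodesic convexity of $\cE$, or from uniqueness for the limit equation, as in the work of Jordan, Kinderlehrer and Otto \cite{JKO}.

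We consider this question for
\begin{equation}\label{pde}
\begin{aligned}
\partial_tu&=\Lambda\dv[u(\nabla F'(u)+\nabla V)]-\Sigma(F'(u)+V)u&&\text{in }(0,\infty)\times\Omega,\\
0&=u(\nabla F'(u)+\nabla V)\cdot\mathsf n&&\text{on }(0,\infty)\times\partial\Omega,
\end{aligned}
\end{equation}
with $\Lambda,\Sigma>0$, where neither route is available in general. The energy is
\[
\cE(\mu):=\int_\Omega[F(u)+Vu]\dd x\quad\text{if }\mu=u\,\mathrm dx|_\Omega,\qquad\cE(\mu):=+\infty\quad\text{otherwise},
\]
defined on the finite nonnegative measures on $\bar\Omega$. We identify densities with measures.

\subsection{The Hellinger-Kantorovich distance}

The distance belonging to \eqref{pde} was introduced in \cite{CPSV,KMV,LMS}. Put $\sfc(z):=\cos^2(|z|\wedge\frac\pi2)$. For $\Lambda=1$ and $\Sigma=4$ it is given by
\begin{equation}\label{LET}
\HK(\mu_1,\mu_2)^2=\min_\gamma\Big\{\sum_{i=1}^2\int(\sigma_i\log\sigma_i-\sigma_i+1)\dd\mu_i-\int\log\sfc(x-y)\dd\gamma\Big\},
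\end{equation}
where $\gamma\ge0$ is a measure on $\bar\Omega\times\bar\Omega$ with marginals $\sigma_i\mu_i$. We use from \cite{LMS} that $\HK$ is a complete distance which metrizes weak convergence, and that $\HK^2$ is convex. Multiplying space by $\sqrt{\Sigma/4\Lambda}$ and time by $\Sigma/4$ reduces the equation and the scheme to these parameters. So $\Lambda=1$, $\Sigma=4$ and $\mathsf d=\HK$ from now on.

Gallou\"et and Monsaingeon \cite{GM} treated \eqref{pde} by a splitting scheme, and Di Marino and Chizat \cite{DC} applied \eqref{scheme} to a Hele-Shaw energy. Our starting point is the theorem of Flei{\ss}ner \cite[Thm.~3.4]{Fl} that every Generalized Minimizing Movement is a weak solution of \eqref{pde}. There, $\Omega$ is convex and of class $C^1$, $V$ is Lipschitz, $F$ is strictly convex, differentiable and superlinear, and $\int F(u)$ satisfies a further differentiability condition \cite[Ass.~3.7]{Fl}.

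Convergence of the whole scheme was proved by Laschos and Mielke \cite{LM} for geodesically semiconvex internal energies on convex domains, without a potential, from data between two positive constants. Laschos \cite{La} extended this to all data of finite energy. These two papers also admit energies that are not superlinear, which we do not. Seo, Kim, Son and Hwang \cite{SKSH} analyse a single step.

\subsection{Our results}

Throughout, $\Omega\subset\R^d$ is a nonempty bounded open set and $V:\bar\Omega\to\R$ is Lipschitz. The function $F:[0,\infty)\to(-\infty,+\infty]$ is convex, lower semicontinuous and finite at some $s_0>0$, with $F(s)/s\to\infty$ as $s\to\infty$. We assume $F(0)<\infty$ and normalize $F(0)=0$. We prove three statements.
\begin{enumerate}[(1)]
\item The conclusion of \cite[Thm.~3.4]{Fl} needs no further hypothesis (Thm.~\ref{thmA}).
\item Under explicit conditions, the whole scheme converges in $L^1(\Omega)$ from every $u_0\in L^1_+(\Omega)$ (Thm.~\ref{thmB}). For constant $V$ this covers every $F$ admitted in \cite{Fl}. For arbitrary Lipschitz $V$ it covers all examples in \cite[Ex.~3.8]{Fl} except multiples of $s^m$ with $m>2$. Those are covered, for instance, if $V$ is piecewise smooth and $\Omega$ is a Lipschitz domain.
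\item The exception is real. For $m>2$ and $d\ge3$, the set $\mathrm{MM}(\Phi;u_0)$ can be empty under the hypotheses of \cite{Fl} (Thm.~\ref{thmC}).
\end{enumerate}

Our basic inequality adapts the $L^1$-contraction principle of Jacobs, Kim and Tong \cite{JKT} to unbalanced transport. We pass from resolvents to iterates by the method of Crandall and Liggett \cite{CL} and Brezis and Pazy \cite{BP}. The treatment of vacuum is inspired by the uniqueness argument of Aguirre and Escobedo \cite{AE} for $u_t-\Delta u=u^q$, $q<1$. The alternating cascade in (3) has its ancestors in the non-uniqueness and non-selection examples for linear transport \cite{De,CCS,DLG,CoCS}. In our case the velocity has to be an autonomous gradient, nonlinear diffusion is present, and the approximation is prescribed.

Sect.~\ref{sec1} describes one step of the scheme by duality, and Sect.~\ref{sec2} derives comparison inequalities. The theorems are stated in Sect.~\ref{sec31} and proved in Sects.~\ref{sec32}--\ref{sec34}. Sect.~\ref{sec35} lists what remains open.

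\section{Hellinger-Kantorovich distance and duality for one step}\label{sec1}

Extend $F$ by $+\infty$ to $s<0$. Its conjugate $F^*$ is finite, nonnegative and nondecreasing. We write $F'(0)\in[-\infty,\infty)$ for the right derivative at $0$. If it is finite, we put $K_0:=(-F'(0)-\min V)^+$. Integrals without a domain are taken over $\Omega$, and $\|\cdot\|$ is the $L^1(\Omega)$-norm.

\begin{dfn}
Let $u,f\in L^1_+(\Omega)$, let $p:\bar\Omega\to\R$ be Lipschitz, and suppose
\[
a:=1+2\tau p>0,\qquad b(y):=a^\sfc(y):=\max_{x\in\bar\Omega}\frac{\sfc(x-y)}{a(x)} .
\]
We call $(u,p)$ an \emph{optimal pair} for $f$ if $p-V\in\partial F(u)$ a.e.\ and some measure $\gamma$ on the contact set $\{(x,y):a(x)b(y)=\sfc(x-y)\}$ has the marginals $au$ and $bf$.
\end{dfn}

The function $b$ is positive and Lipschitz. Let $(x,y)$ be a contact point. Then $|x-y|<\pi/2$, and $\nabla\log\sfc(z)=-2\tan|z|\,z/|z|$ is injective in this range. If $b$ is differentiable at $y\in\Omega$, the first order condition therefore determines $x=:S(y)$. If $p$ is differentiable at $x\in\Omega$, it gives
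\begin{equation}\label{T}
y=T(x):=x+\arctan\Big(\frac{\tau|\nabla p|}{a}\Big)\frac{\nabla p}{|\nabla p|},\qquad\frac{a(x)}{b(y)}=\omega(x):=a^2+\tau^2|\nabla p|^2 .
\end{equation}
Hence an optimal pair satisfies $au=S_\#(bf)$ and $f=T_\#(\omega u)$. By the chain rule and Fenchel's identity, the Lipschitz function $w:=F^*(p-V)$ satisfies
\begin{equation}\label{w}
u\nabla p=\nabla w+u\nabla V,\qquad up=w+F(u)+Vu\qquad\text{a.e.}
\end{equation}

\begin{prop}\label{pair}
If $(u,p)$ is an optimal pair for $f$, then $u$ is the only minimizer of $\Phi(\tau,f,\cdot)$. Moreover, for all $\phi\in C^2_c(\R^d)$,
\begin{gather}
\HK(u,f)^2=\tau^2\int(|\nabla p|^2+4p^2)u,\label{diss}\\
\Big|\int\phi(f-u)-\tau\int(\nabla p\cdot\nabla\phi+4p\phi)u\Big|\le C\|\phi\|_{C^2}\HK(u,f)^2.\label{cons}
\end{gather}
\end{prop}

For smooth $F$ with $F'(0)=-\infty$ and data between positive constants, \eqref{diss} is in \cite{SKSH}. Estimate \eqref{cons} corresponds to the last proposition of \cite[Sect.~2]{Fl}.

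\begin{proof}
Insert $\sigma\log\sigma-\sigma+1\ge\sigma\log a+1-a$, the same inequality for $b$, and $a(x)b(y)\ge\sfc(x-y)$ into \eqref{LET}. For every $v\in L^1_+(\Omega)$ we get
\[
\HK(v,f)^2\ge\int(1-a)v+\int(1-b)f,\qquad\Phi(\tau,f,v)\ge-\int F^*(p-V)+\frac1{2\tau}\int(1-b)f .
\]
For $v=u$, the plan $\gamma$ gives equality in both. If equality holds for $v$, its optimal plan has the marginals $av$ and $bf$ and is concentrated on the contact set. Thus $av=S_\#(bf)=au$. Since $\int f=\int\omega u$ and $\int bf=\int au$, we have $\HK(u,f)^2=\int(1-2a+\omega)u$, which is \eqref{diss}.

For a unit vector $e$, the function $(z_1,z_2)\mapsto|z|^2\phi(x+\arctan(z_2/z_1)e)$ has second derivatives bounded by $C\|\phi\|_{C^2}$ on $\{z_1>0\}$. Expand it at $(1,0)$ and evaluate at $(a,\tau|\nabla p|)$:
\[
|\omega\,\phi(T)-\phi-\tau(\nabla p\cdot\nabla\phi+4p\phi)|\le C\|\phi\|_{C^2}\tau^2(|\nabla p|^2+4p^2).
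\]
Integration against $u$ yields \eqref{cons}.
\end{proof}

\begin{lem}\label{exist}
Let $f\in L^1_+(\Omega)$.
\begin{enumerate}[\rm(1)]
\item If $\essinf f>0$, then $f$ has an optimal pair.
\item If $F'(0)>-\infty$ and $2\tau K_0<1$, then $f$ has an optimal pair with $p\ge-K_0$.
\item If $F'(0)=-\infty$, then every minimizer $u$ of $\Phi(\tau,f,\cdot)$ satisfies $\essinf u>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2) we minimize
\[
\mathcal D(a):=\frac1{2\tau}\int a^\sfc f+\int F^*\Big(\frac{a-1}{2\tau}-V\Big)
\]
over positive $a\in C(\bar\Omega)$. Since $F^*(q)\ge s_0q-F(s_0)$, a minimizing sequence is bounded in $L^1$. The measure of $\Omega\cap B_{\pi/4}(y)$ is bounded below uniformly in $y\in\bar\Omega$. So each of these sets contains a point with $a\le C$, and $a^\sfc\ge1/(2C)$. Hence the functions $a^{\sfc\sfc}$ are uniformly bounded and uniformly Lipschitz. They form a minimizing sequence too, because $a^{\sfc\sfc}\le a$ and $a^{\sfc\sfc\sfc}=a^\sfc$.

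In case (1), $a^\sfc$ is bounded in $L^1$, and the same argument bounds $a^{\sfc\sfc}$ away from zero. In case (2), replacing $a^{\sfc\sfc}$ by $a^{\sfc\sfc}\vee(1-2\tau K_0)$ does not increase $\mathcal D$. In both cases the Arzel\`a-Ascoli theorem provides a positive Lipschitz minimizer $a=1+2\tau p$.

Let $\phi\in C(\bar\Omega)$, $\phi\ge0$. For a.e.\ $y$ the maximum defining $b(y)$ is attained only at $S(y)$. So $h\mapsto(a+h\phi)^\sfc(y)$ has the derivative $-b\,\phi(S)/a(S)$ at $h=0$, with uniformly bounded difference quotients. For $\mu:=S_\#(bf/a(S))$, minimality in the directions $\pm\phi$ gives
\[
\int\phi\,(F^*)'_-(p-V)\le\int_{\bar\Omega}\phi\dd\mu\le\int\phi\,(F^*)'_+(p-V).
\]
Thus $\mu$ has a density $u\in\partial F^*(p-V)$, and $\gamma:=(S,\mathrm{id})_\#(bf)$ has the required properties.

For (3), note that $\HK(u+v,f)^2\le\HK(u,f)^2+\int v$ for $v\ge0$, by \eqref{LET}. Choose $s>0$ such that all slopes of $F$ on $[0,s]$ are smaller than $-\max V-1/(2\tau)$. Then $u\vee s$ is strictly better than $u$ unless $u\ge s$ a.e.
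\end{proof}

\section{Comparison properties of one step}\label{sec2}

In this section $F$ is \emph{regular}, by which we mean real-valued, strictly convex and differentiable in $(0,\infty)$, as in \cite{Fl}. Then $\beta:=(F^*)'$ is continuous and inverts $F'$, and optimal pairs satisfy
\[
u=\beta(p-V),\qquad w=L_F(u),\qquad\text{where }L_F(s):=sF'(s)-F(s),\quad L_F(0):=0 .
\]
The function $L_F$ is continuous and strictly increasing. We put $\beta_k:=\beta(k-V)$ for $k\in\R$.

The sublevels of $\cE$ are weakly compact in $L^1(\Omega)$ and $\Phi(\tau,f,\cdot)$ is strictly convex. So there is exactly one minimizer $Jf=J_\tau f$ for each $f\in L^1_+(\Omega)$, and $J$ is sequentially weakly continuous. The next argument follows \cite{JKT}, with the weights $a$ and $b$ accounting for the reaction.

\begin{prop}
Let $(u_i,p_i)$ be optimal pairs for $f_i$, $i=1,2$. With $A:=\{p_1>p_2\}$ and $B:=\{b_1<b_2\}$,
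\begin{equation}\label{kato}
\int_A(a_1u_1-a_2u_2)\le\int_B(b_1f_1-b_2f_2).
\end{equation}
\end{prop}

\begin{proof}
On the first contact set $a_1(x)b_1(y)\le a_2(x)b_2(y)$, so $x\in A$ implies $y\in B$. Thus $\int_Aa_1u_1\le\int_Bb_1f_1$. On the second contact set the opposite inequality holds, so $y\in B$ implies $x\in A$. Thus $\int_Bb_2f_2\le\int_Aa_2u_2$.
\end{proof}

\begin{cor}\label{comp}
In this situation let $k\in\R$ with $\alpha:=1+2\tau k>0$.
\begin{enumerate}[\rm(1)]
\item If $f_1\le f_2$, then $u_1\le u_2$. If moreover $u_2>0$ a.e., then $p_1\le p_2$.
\item If $p_1\ge k$, then $\displaystyle\int\Big(1+\frac{2\tau}\alpha(p_1-k)\Big)(u_1-u_2)^+\le\alpha^{-2}\int(f_1-f_2)^+$.
\item Let $\beta_k>0$ on $\bar\Omega$. Then $f_1\ge\alpha^2\beta_k$ implies $p_1\ge k$, and $f_1\le\alpha^2\beta_k$ implies $p_1\le k$.
\item If $f_2\le f_1$ and $u_1>0$ a.e., then
\[
\int(u_1-\beta_k)^+-\int u_2\le\alpha^{-2}\Big(\int(f_1-\alpha^2\beta_k)^+-\int f_2\Big).
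\]
\end{enumerate}
\end{cor}

\begin{proof}
We have $u_1\ge u_2$ on $A$ and $u_1\le u_2$ elsewhere. Hence \eqref{kato} gives
\[
\int a_1(u_1-u_2)^++\int(a_1-a_2)^+u_2\le\int b_1(f_1-f_2)^+ .
\]
This proves (1). It also proves (2), since $a_1\ge\alpha$ implies $b_1\le1/\alpha$. The pair $(\beta_k,k)$ is optimal for $\alpha^2\beta_k$, with $b=1/\alpha$ and a diagonal plan. So (3) follows from (1).

For (4), apply \eqref{kato} to $(u_1,p_1)$ and $(\beta_k,k)$, and subtract $\int a_2u_2=\int b_2f_2$:
\[
\int_{\{a_1>\alpha\}}(a_1u_1-\alpha\beta_k)-\int a_2u_2\le\int_{\{b_1<1/\alpha\}}(b_1f_1-\alpha\beta_k)-\int b_2f_2 .
\]
By (1), $u_2\le u_1$, $a_2\le a_1$ and $b_1\le b_2$. So $a_1u_1-a_2u_2\ge\alpha(u_1-u_2)$ on $\{a_1>\alpha\}$, and $a_2\le\alpha$ elsewhere. Likewise $b_1f_1-b_2f_2\le(f_1-f_2)/\alpha$ on $\{b_1<1/\alpha\}$, and $b_2\ge1/\alpha$ elsewhere. Inserting these four bounds gives (4).
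\end{proof}

Approximating $f$ by $f+\varepsilon$, we see that $J$ preserves order on all of $L^1_+(\Omega)$.

\section{Minimizing Movement approach}

\subsection{Theorems and Assumptions}\label{sec31}

For general $F$, the role of $L_F$ is taken by the closed monotone graph
\[
\mathcal L:=\{(s,F^*(q)):q\in\partial F(s)\}\cup\{(0,0)\}.
\]

\begin{thm}[Weak solutions]\label{thmA}
Let $\cE(u_0)<\infty$. Then $\mathrm{GMM}(\Phi;u_0)\ne\emptyset$. Every $u\in\mathrm{GMM}(\Phi;u_0)$ is weakly continuous in $L^1(\Omega)$, and there is $w\in L^2_{\rm loc}([0,\infty);W^{1,1}(\Omega))$ with $(u,w)\in\mathcal L$ a.e.\ and $w+F(u)\in L^2_{\rm loc}([0,\infty);L^1(\Omega))$ such that, for all $\psi\in C^2_c(\R\times\R^d)$,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int\big[(\nabla w+u\nabla V)\cdot\nabla\psi+4(w+F(u)+Vu)\psi\big]=\int_0^\infty\!\!\int u\,\partial_t\psi+\int u_0\psi(0).
\end{equation}
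\end{thm}

For regular $F$ we have $w=L_F(u)$, and \eqref{weak} is the weak form of \eqref{pde} used in \cite{Fl}.

Convergence of the whole scheme will require one condition on the diffusion and one on the reaction near vacuum. For regular $F$, let $I_F:=[0,\infty)$ if $F'(0)>-\infty$, and $I_F:=(0,\infty)$ otherwise. For $N\ge0$, we say that $(\mathrm H_N)$ holds if on each compact subset of $I_F$
\[
s^N(s-s')^2\le C\big(L_F(s)-L_F(s')\big)\qquad\text{for }s'\le s .
\]

\begin{ass}\label{assD}
One of the following holds.
\begin{enumerate}[(a)]
\item $V$ is constant, or $d=1$ and $\Omega$ is an interval.
\item $(\mathrm H_0)$ holds.
\item $(\mathrm H_N)$ holds for some $N$, and the distribution $\Delta V$ is locally bounded below in $\Omega\setminus Z$. Here $Z\supset\partial\Omega$ is a closed set with $|\{x\in\Omega:\dist(x,Z)<\delta\}|\le C\delta$ for all $\delta>0$.
\end{enumerate}
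\end{ass}

\begin{ass}\label{assZ}
Either $V$ is constant, or $F'(s)\ge-C|\log s|$ for small $s$, or $t\mapsto F'(e^t)$ is concave near $-\infty$.
\end{ass}

Ass.~\ref{assZ} is satisfied whenever $sF''(s)$ is bounded or monotone near $0$.

\begin{thm}[Convergence]\label{thmB}
Let $F$ be regular and let Ass.~\ref{assD} and \ref{assZ} hold. For every $u_0\in L^1_+(\Omega)$ the discrete solutions are unique, and
\[
\mathsf S_tu_0:=\lim_{\tau\downarrow0}u_\tau(t)
\]
exists strongly in $L^1(\Omega)$, locally uniformly in $t\ge0$. The maps $\mathsf S_t$ form an order-preserving semigroup on $L^1_+(\Omega)$, and $(t,u_0)\mapsto\mathsf S_tu_0$ is continuous. In particular
\[
\mathrm{MM}(\Phi;u_0)=\mathrm{GMM}(\Phi;u_0)=\{t\mapsto\mathsf S_tu_0\},
\]
and this curve solves \eqref{weak} if $\cE(u_0)<\infty$.
\end{thm}

\begin{thm}[Non-convergence]\label{thmC}
Let $d\ge3$, let $\Omega$ be any nonempty bounded open set, and let $F$ be a positive multiple of $s^m$ with $m>2$. There are a Lipschitz function $V$ and a nonnegative $u_0\in C^\infty_c(\Omega)$ such that $\mathrm{GMM}(\Phi;u_0)$ has at least two elements and $\mathrm{MM}(\Phi;u_0)=\emptyset$.
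\end{thm}

\begin{ex}
The examples of \cite[Ex.~3.8]{Fl} are
\[
c_1s\log s,\qquad-c_1s^q+c_2s^m,\qquad c_2s^m\qquad(c_1,c_2>0,\ 0<q<1<m).
\]
All satisfy Ass.~\ref{assZ}. The first two satisfy $(\mathrm H_0)$, because $F'(0)=-\infty$ and $F''>0$. The third satisfies $(\mathrm H_N)$ with $N=(m-2)^+$.

So the scheme converges for all $\Omega$, $V$ and $u_0$ in the first two cases, and in the third case if $m\le2$. For $m>2$ it converges on Lipschitz domains if $V$ is semiconvex or piecewise $C^2$. For $m>2$ and $d\ge3$ it fails to converge for some Lipschitz $V$, even on a ball.
\end{ex}

\subsection{Proof of Theorem \ref{thmA}}\label{sec32}

The energy is bounded below and its sublevels are weakly compact in $L^1(\Omega)$. Thus
\begin{equation}\label{sum}
\sum_n\HK(u^n_\tau,u^{n-1}_\tau)^2\le2\tau(\cE(u_0)-\inf\cE).
\end{equation}
By \cite[Prop.~2.2.3]{AGS}, every sequence $\tau\downarrow0$ has a subsequence along which $u_\tau$ converges pointwise to an $\HK$-continuous curve. Fix such a sequence with limit $u$. On sublevels of $\cE$, convergence in $\HK$ is weak convergence in $L^1$.

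By Lem.~\ref{exist} and Prop.~\ref{pair}, for small $\tau$ every step with $n\ge2$ comes from an optimal pair. Let $p_\tau$ and $w_\tau$ be the corresponding step functions, set to zero for $t\le\tau$. By \eqref{diss} and \eqref{sum},
\[
\int_0^\infty\!\!\int(|\nabla p_\tau|^2+4p_\tau^2)u_\tau\le C .
\]
The functions $u_\tau(t)$ are equiintegrable. By the Cauchy-Schwarz inequality, $u_\tau p_\tau$ and $u_\tau\nabla p_\tau$ are then equiintegrable and bounded in $L^2_tL^1_x$ on bounded time intervals. By \eqref{w}, $w_\tau\ge0$ and $\inf F>-\infty$, the same holds for $w_\tau$, $\nabla w_\tau$ and $F(u_\tau)1_{\{t>\tau\}}$.

Pass to a subsequence along which these functions converge weakly, $w_\tau\rightharpoonup w$, and $(u_\tau,w_\tau)$ generates a Young measure $\nu_{t,x}$ on $\mathcal L$. We use a compactness argument in the spirit of \cite{AL}. For $M>0$ and $\psi\in C_c^\infty((0,\infty)\times\Omega)$, the functions $g_\tau:=\psi\,(w_\tau\wedge M)$ are uniformly bounded. For a spatial mollifier $\varrho_\varepsilon$, they differ from $\varrho_\varepsilon*g_\tau$ by $O(\varepsilon)$ in $L^1_{t,x}$. Hence $\iint(u_\tau-\varrho_\varepsilon*u_\tau)g_\tau\to0$ as $\varepsilon\to0$, uniformly in $\tau$. For fixed $\varepsilon$, $\varrho_\varepsilon*u_\tau$ converges boundedly and pointwise. So the weak limit of $u_\tau(w_\tau\wedge M)$ is the product of the weak limits, that is,
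\[
\iint(s-s')(r\wedge M-r'\wedge M)\dd\nu_{t,x}(s,r)\dd\nu_{t,x}(s',r')=0\qquad\text{a.e.}
\]
As $\mathcal L$ is monotone and $M$ is arbitrary, $\nu_{t,x}$ is concentrated on one horizontal or vertical section of $\mathcal L$. These sections are intervals on which $F(s)$ is affine. Therefore $(u,w)\in\mathcal L$, and the weak limit of $F(u_\tau)$ is $F(u)$.

Now apply \eqref{cons} with $\phi=\psi(t)$, divide by $\tau$ and integrate over $t>\tau$. The error is $O(\tau)$ by \eqref{sum}. Moving the difference quotient onto $\psi$ and using \eqref{w} and $u^1_\tau\rightharpoonup u_0$, we obtain \eqref{weak}. \qed

\subsection{Proof of Theorem \ref{thmB}}

Fix $K>0$ so large that $\beta_K>0$ on $\bar\Omega$. If $F'(0)>-\infty$, we also require $K\ge K_0$, so that $\beta_{-K}=0$. Put
\[
\cC_K^+:=\{f\in L^1(\Omega):f\ge\beta_{-K}\},\qquad\cC_K:=\{f\in\cC^+_K:f\le\beta_K\},\qquad L:=12K .
\]
Let $4\tau K\le1$. By Lem.~\ref{exist} and Cor.~\ref{comp}(3), each $f\in\cC_K^+$ has an optimal pair with $p\ge-K$, and $p\le K$ if $f\in\cC_K$. So $J$ maps both sets into themselves. By Cor.~\ref{comp}(2), its Lipschitz constant there is at most $(1-2\tau K)^{-2}\le1+L\tau$.

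\medskip\noindent\emph{Step 1: resolvents.}
For $g\in\cC_K$ and $0<\lambda<1/L$, the equation $(\tau+\lambda)f=\tau g+\lambda Jf$ has a unique solution $f=:R^\tau_\lambda g\in\cC_K$, by the contraction principle. The map $R^\tau_\lambda$ has Lipschitz constant $(1-\lambda L)^{-1}$. We claim that $R^\tau_\lambda g$ has a strong limit $R_\lambda g$ as $\tau\downarrow0$. By density we may assume $\essinf g>0$.

Let $(u,p)$ be an optimal pair for $f$. Combining $\Phi(\tau,f,u)\le\cE(f)$, the convexity of $\cE$ and \eqref{diss}, we get
\begin{equation}\label{resen}
\cE(u)+\frac\lambda2\int(|\nabla p|^2+4p^2)u\le\cE(g),\qquad\frac{f-u}\tau=\frac{g-u}{\tau+\lambda}.
\end{equation}
Let $H$ be the closure of $C_c^\infty(\R^d)$ in $H^1(\Omega)$. It contains the Lipschitz functions on $\bar\Omega$, and its bounded elements are stable under products and Lipschitz compositions. By \eqref{w} and \eqref{resen}, $w=L_F(u)$ is bounded in $H$. Along a subsequence, $w$ converges weakly in $H$ and a.e., so $u$ and $f$ converge in $L^1$ to the same limit. By \eqref{cons} the limit, again called $u$, satisfies $u\in\cC_K$, $w=L_F(u)\in H$ and
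\begin{equation}\label{ell}
\int(\nabla w+u\nabla V)\cdot\nabla\phi+\int h(x,u)\phi=\frac1\lambda\int g\phi\qquad\text{for all }\phi\in H .
\end{equation}
Here $h(x,s):=s/\lambda+4s(F'(s)+V(x))$ is strictly increasing in $s\ge\beta_{-K}(x)$, because $4K\lambda<1$. The claim follows if \eqref{ell} has only one such solution.

\medskip\noindent\emph{Step 2: uniqueness for \eqref{ell}.}
Let $u_1,u_2$ be solutions. Put $v:=w_1-w_2$, $z:=u_1-u_2$, $j:=\nabla v+z\nabla V$ and $h_i:=h(\cdot,u_i)$. By symmetry it suffices to show $v\le0$.

Let $\Omega$ be an interval. Then $v$ and $z$ are continuous, $j'=h_1-h_2$, and $j=0$ on $\partial\Omega$. On a component $(x_1,x_2)$ of $\{v>0\}$, $j$ is strictly increasing. At an endpoint in $\Omega$ we have $v=z=0$, so $v'=j$ there. Hence $j(x_1)\ge0\ge j(x_2)$, a contradiction.

In the other cases we test with $\psi\min\{v^+/\varepsilon,1\}$, where $\psi\in H$ and $0\le\psi\le1$, as is classical for $(\mathrm H_0)$ (cf.\ \cite{Ot}). Since $j\cdot\nabla v\ge-z^2|\nabla V|^2/4$,
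\begin{equation}\label{test}
\int_{\{v>0\}}\psi(h_1-h_2)\le\int_{\{v>0\}}|j||\nabla\psi|+\liminf_{\varepsilon\downarrow0}\frac1{4\varepsilon}\int_{\{0<v<\varepsilon\}}\psi z^2|\nabla V|^2 .
\end{equation}
The last term vanishes if $V$ is constant. Under $(\mathrm H_N)$ it vanishes if $\psi u_1^{-N}$ is integrable, since $z^2/\varepsilon\le Cu_1^{-N}$ on $\{0<v<\varepsilon\}$. So $\psi\equiv1$ settles (a) and (b).

In case (c) we may assume $N\ge1$ and $F'(0)>-\infty$, since for $F'(0)=-\infty$ condition (b) holds. With $\theta:=1/(N+2)$ we then have $w_i\le Cu_i\le C'w_i^\theta$. We first show that $w_1^{-N}\in L^1_{\rm loc}(\Omega\setminus Z)$. Let $0\le\zeta\in C_c^\infty(\Omega\setminus Z)$, $M:=2N/\theta$, $0<\sigma<1$ and $\phi:=(w_1+\sigma)^{-N}\zeta^M$. Young's inequality gives $\nabla w_1\cdot\nabla\phi\le C(w_1+\sigma)^{1-N}\zeta^{M-2}$. Moreover
\[
u_1\nabla\phi=\nabla(\Xi\zeta^M)+\big(u_1(w_1+\sigma)^{-N}-\Xi\big)\nabla\zeta^M,\qquad\Xi:=N\int_{w_1}^{\|w_1\|_\infty}\frac{L_F^{-1}(r)}{(r+\sigma)^{N+1}}\dd r,
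\]
and $0\le\Xi\le C(w_1+\sigma)^{\theta-N}$. The lower bound on $\Delta V$ gives $\int\nabla V\cdot\nabla(\Xi\zeta^M)\le C\int\Xi\zeta^M$. As $\essinf g>0$ and $h_1\le Cu_1$, equation \eqref{ell} yields
\[
\int\phi\le C\int(w_1+\sigma)^{\theta-N}\zeta^{M-2}=C\int\phi^{1-\theta/N}.
\]
So $\int\phi$ stays bounded as $\sigma\downarrow0$, as claimed.

To remove $Z$, put $\chi(t):=\min\{1,(2-t)^+\}$, $d_Z:=\dist(\cdot,Z)$, $\delta:=\sigma^{1-\theta}$ and
\[
\psi:=1-\chi(d_Z/\delta)\chi(w_1/\sigma).
\]
Then $\psi u_1^{-N}$ is integrable. Testing \eqref{ell} with $(2\sigma-w_i)^+\chi(d_Z/2\delta)^2$ gives
\[
\int_{\{d_Z<2\delta,\ w_i<2\sigma\}}|\nabla w_i|^2\le C\delta\Big(\sigma^{2\theta}+\frac{\sigma^2}{\delta^2}+\sigma\Big)\le C\delta\sigma^{2\theta}.
\]
Hence $\int|\nabla\psi|^2\le C/\delta$. On $\{v>0,\ \nabla\psi\ne0\}$ we have $d_Z<2\delta$ and $w_2<w_1<2\sigma$, so the integral of $|j|^2$ over this set is at most $C\delta\sigma^{2\theta}$. The right-hand side of \eqref{test} is therefore $O(\sigma^\theta)$, while $\psi\to1$ a.e.\ as $\sigma\downarrow0$. Thus $v\le0$.

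\medskip\noindent\emph{Step 3: convergence on $\cC_K^+$.}
By \eqref{resen} and \eqref{cons}, $\cE(R_\lambda g)\le\cE(g)$ and $\int\phi(g-R_\lambda g)=O(\sqrt\lambda)$ for smooth $\phi$. So $R_\lambda g\rightharpoonup g$ as $\lambda\downarrow0$, and lower semicontinuity gives
\[
\int\Big[\tfrac12F(R_\lambda g)+\tfrac12F(g)-F\big(\tfrac12(R_\lambda g+g)\big)\Big]\to0 .
\]
By strict convexity, $R_\lambda g\to g$ in $L^1$.

For $f\in\cC_K$ put $D:=\|f-Jf\|/\tau$ and $d_{n,i}:=\|J^nf-(R^\tau_\lambda)^if\|$. The definition of $R_\lambda^\tau$ gives
\begin{gather*}
d_{n,0}\le n\tau(1+L\tau)^nD,\qquad d_{0,i}\le i\lambda(1-\lambda L)^{-i}D,\\
(\tau+\lambda)d_{n,i}\le\tau d_{n,i-1}+\lambda(1+L\tau)d_{n-1,i}.
\end{gather*}
By induction and the concavity of the square root,
\[
d_{n,i}\le(1+L\tau)^n(1-\lambda L)^{-i}\big((n\tau-i\lambda)^2+n\tau^2+i\lambda^2\big)^{1/2}D .
\]
Take $f=R^\tau_{\lambda_0}g$ with $\lambda_0$ fixed. Then $D$ is bounded by \eqref{resen}, and $f\to f_0:=R_{\lambda_0}g$. With $\lambda=t/i$, Step 1 yields
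\[
\limsup_{\tau\downarrow0}\big\|J^{\lceil t/\tau\rceil}f_0-R^i_{t/i}f_0\big\|\le C\,i^{-1/2}\qquad\text{for all large }i .
\]
So $J^{\lceil t/\tau\rceil}f_0$ converges. Since $\|J^{n+1}f-J^nf\|\le\tau(1+L\tau)^nD$, the convergence is locally uniform in $t$ and the limit is continuous. Such $f_0$ are dense in $\cC_K$, so the same holds for all data in $\cC_K$. Approximating $f$ by $f\wedge\beta_{K'}$ with $K'\to\infty$, we obtain it on $\cC_K^+$. If $F'(0)>-\infty$, then $\cC^+_K=L^1_+(\Omega)$ and the theorem follows.

\medskip\noindent\emph{Step 4: vacuum.}
Let $F'(0)=-\infty$. We claim that, for some $t_0>0$,
\begin{equation}\label{equi}
\lim_{\varepsilon\downarrow0}\ \limsup_{\tau\downarrow0}\ \sup\big\{\|J^nf_1-J^nf_2\|:\ n\tau\le t_0,\ \|f_1-f_2\|\le\varepsilon\big\}=0 .
\end{equation}
By iteration, \eqref{equi} then holds for every $t_0$. Step 3 applies to $u_0+\varepsilon$, so \eqref{equi} gives convergence for every $u_0$, as well as continuity and the semigroup property. In proving \eqref{equi} we may assume $f_2\le f_1$, by comparing with $f_1\vee f_2$. We may also assume $\essinf f_2>0$, by the weak continuity of $J$.

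Suppose first that $F'(s)\ge-C|\log s|$ for small $s$. Then $f_1+\varepsilon\in\cC_K^+$ for $K=C|\log\varepsilon|-\min V$. By Cor.~\ref{comp}(2), applied to the iterates of $f_1+\varepsilon$ and $f_2$, the upper limit in \eqref{equi} is at most $e^{4Kt_0}(1+|\Omega|)\varepsilon$. This tends to zero if $4Ct_0<1$.

In the remaining cases, add a linear function to $F$ so that $\min V=0$, and put $\bar v:=\max V$ and $G:=-F'$. Either $\bar v=0$, or $\log\beta$ is convex near $-\infty$. So there is $s_1>0$ such that $G>\bar v$ on $(0,8s_1]$ and
\begin{equation}\label{ratio}
\frac{\beta(k'-\bar v)}{\beta(k-\bar v)}\le\frac{\beta_{k'}}{\beta_k}\le\frac{\beta(k')}{\beta(k)},\qquad\beta(k)\le C\beta(k-\bar v)\qquad\text{for }k\le k'\le F'(2s_1)+\bar v .
\end{equation}
Let $\Theta$ be the maximal solution of $\Theta'=4\Theta G(\Theta)$, $\Theta(0)=0$, and choose $t_0>0$ with $\Theta(t_0)<s_1$. If $\int_0\mathrm ds/(sG(s))=\infty$, then $\Theta\equiv0$. Otherwise $t=\int_0^{\Theta(t)}\mathrm ds/(4sG(s))$.

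\smallskip\emph{The scalar scheme.} For $V\equiv0$ and a constant datum $\theta^0>0$, the scheme reads
\begin{equation}\label{scalar}
\theta^{n-1}=(1-2\tau G(\theta^n))^2\theta^n,\qquad2\tau G(\theta^n)<1 .
\end{equation}
We show that $\theta^n-\Theta(n\tau)\to0$, uniformly for $n\tau\le t_0$, as $\tau,\theta^0\to0$. For fixed $\theta^0$, Step 3 and Thm.~\ref{thmA} give convergence to the solution of the differential equation with that datum. By monotonicity in $\theta^0$, this yields $\theta^n\le\Theta(n\tau)+o(1)$.

For the lower bound let $\Theta\not\equiv0$. We have $\theta^{n-1}\le e^{-4\tau G(\theta^n)}\theta^n$, and $0<G(e^2s)\le G(\theta^n)$ for $s$ between this number and $\theta^n$. Hence $\int_{\theta^{n-1}}^{\theta^n}\mathrm ds/(4sG(e^2s))\ge\tau$, and summation gives $e^2\theta^n\ge\Theta(n\tau)$. Restarting at a time $h>0$ from the fixed positive value $e^{-2}\Theta(h)$, we get $\theta^n\ge\Theta(n\tau-h)-o(1)$ for $n\tau\ge h$. Since $h$ is arbitrary, the assertion follows.

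\smallskip\emph{A first bound.} Consider any sequence of quadruples $(\tau,\varepsilon,f_1,f_2)$ as above with $\tau,\varepsilon\to0$. Let $(u_i^n,p_i^n)$ be the successive optimal pairs, $z^n:=u_1^n-u_2^n\ge0$ and $Z^n:=\int z^n$. We have to show that $\max_{n\tau\le t_0}Z^n\to0$.

Define $\sigma^0:=\varepsilon$ and $\sigma^{n-1}=(1+2\tau\kappa_n)^2\sigma^n$, where $\kappa_n:=\bar v-G(\sigma^n)$ and $1+2\tau\kappa_n>0$ for $n\ge1$. Comparison with \eqref{scalar} shows $\sigma^n\le\Theta(n\tau)+o(1)$, and $\sigma^n$ increases. By \eqref{ratio}, $(1+2\tau\kappa_n)^2\beta_{\kappa_n}\ge\beta_{\kappa_{n-1}}$. So Cor.~\ref{comp}(4) shows that
\[
\frac1{\sigma^n}\Big(\int(u_1^n-\beta_{\kappa_n})^+-\int u_2^n\Big)
\]
is nonincreasing in $n$. It is at most $1$ for $n=0$. Therefore
\begin{equation}\label{first}
Z^n\le\sigma^n+\int\beta_{\kappa_n}\le C\sigma^n\le C\Theta(n\tau)+o(1).
\end{equation}
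This finishes the proof if $\Theta\equiv0$.

\smallskip\emph{Improving the bound.} Let $\Theta\not\equiv0$. Solve \eqref{scalar} with $\theta^0:=\min\{\varepsilon,\essinf f_2\}$ and put $k_n:=-G(\theta^n)$. Then $f_2\ge\beta_{k_0}$, and $(1+2\tau k_n)^2\beta_{k_n}\le\beta_{k_{n-1}}$ by \eqref{ratio}. By induction and Cor.~\ref{comp}(3), $p^n_i\ge k_n$. For $Y^n:=Z^n/\theta^n$, Cor.~\ref{comp}(2) now gives
\begin{equation}\label{decay}
Y^n+\frac{2\tau}{\theta^n}\int(p_1^n-k_n)z^n\le Y^{n-1}.
\end{equation}
Suppose that $Y^{\lfloor t/\tau\rfloor}\ge2\eta|\Omega|$ along a subsequence, for some $t\in(0,t_0]$ and $\eta\in(0,1)$. For $n\tau\le t$, the set $\{z^n\ge\eta\theta^n\}$ then carries at least $\eta|\Omega|\theta^n$ of the mass of $z^n$. On this set $u_1^n\ge(1+\eta)\beta_{k_n}$, so $p_1^n\ge-G((1+\eta)\theta^n)$ by \eqref{ratio}. Sum \eqref{decay} over $h<n\tau\le t$ and use \eqref{first}. In the limit,
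\[
C\ge2\eta|\Omega|\int_h^t\big[G(\Theta)-G((1+\eta)\Theta)\big]\dd t'=\frac{\eta|\Omega|}2\int_{\Theta(h)}^{\Theta(t)}\Big(1-\frac{G((1+\eta)s)}{G(s)}\Big)\frac{\mathrm ds}s ,
\]
with $C$ independent of $h$. Along each sequence $(1+\eta)^{-i}s$, the product of the quotients in the last integral is zero, since $G(0+)=\infty$. So the sum of the brackets along it is infinite, and the integral diverges as $h\downarrow0$. This is a contradiction.

Hence $Y^{\lfloor h/\tau\rfloor}\to0$ for every $h\in(0,t_0]$. By \eqref{decay}, $Z^n\to0$ uniformly for $h\le n\tau\le t_0$. For $n\tau\le h$ we use \eqref{first}, and then let $h\downarrow0$. This proves \eqref{equi}. \qed

\subsection{Proof of Theorem \ref{thmC}}\label{sec34}

The potential will split a beam of mass into more and more beams, whose density at scale $r$ is almost as small as $r$. For $m>2$, the pressure $F'(u)$ is then negligible against variations of $V$ of size $r$. At a sparse set of scales the beams meet thin walls. A wall deflects a beam if it is much thicker than one step, and the beam jumps over it if it is much thinner. The parity of the number of deflecting scales decides where the mass comes out.

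We write $x=(\xi,y)\in\R\times\R^{d-1}$.

\medskip\noindent\emph{Step 1: pipes.}
A \emph{pipe} is a compact set $\Gamma$ with a function $P$, smooth near $\Gamma$, such that:
\begin{itemize}
\item $\partial_\xi P<0$ on $\Gamma$, and $\Gamma$ is swept out by the trajectories of $-\nabla P$ from a box $\{\xi_0\}\times R_0$ to a box $\{\xi_1\}\times R_1$;
\item $P=-\xi$ near both boxes, and the induced map $R_0\to R_1$ is affine with a positive diagonal matrix.
\end{itemize}
Pipes can be translated, dilated, concatenated, and reversed by passing to $-P(-\xi,y)$. A solution of $\dv(U\nabla P)=0$ in $\Gamma$ is determined by its profile at one end. Its profile at the other end is the affine image with the same integral. Besides straight pipes, where $P=-\xi$, we use three constructions.

\smallskip\emph{Plates.} Fix $0\le\Psi\in C_c^\infty((0,1))$ with $|\Psi'|\le1$ and $\Psi'=1$ on some interval. For a unit vector $e\in\R^{d-1}$ and $\kappa,\delta,\vartheta\in(0,1]$, let
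\[
P=-\xi+W(\nu),\qquad\nu:=\xi-\xi_*-\kappa\,e\cdot y,\qquad W(\nu):=\frac{(1-\vartheta)\delta}{1+\kappa^2}\Psi(\nu/\delta).
\]
Then $|\nabla P|\le2$. Along trajectories, $\dot\nu=1-(1+\kappa^2)W'\ge\vartheta$, and $y$ is displaced by $D(\nu)e$, where
\[
D(\nu)=\kappa\int_0^\nu\frac{W'}{\dot\nu}=\kappa W(\nu)+\kappa(1+\kappa^2)\int_0^\nu\frac{W'^2}{\dot\nu},\qquad0\le D\le D(\delta)+\delta .
\]
The total shift $D(\delta)$ is continuous in $\vartheta$, vanishes for $\vartheta=1$, and is at least $c_\kappa\delta(1-\vartheta)^2/\vartheta$. So every positive shift is attained, with $\vartheta\ge c\delta$ if $\kappa$ and the shift are fixed. An incoming profile $U_0$ produces the density $U_0(y-D(\nu)e)/\dot\nu$. Since $\kappa$ and $\delta$ may be small, a chain of plates can lead a small enough box along any polygonal graph over the $\xi$-axis, within any prescribed distance.

\smallskip\emph{Prisms.} Let $g$ be smooth and convex with $g(t)=t^+$ for $|t|\ge1$, and let
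\[
P=-\xi-\tfrac12\big[g(\xi+y_i)+g(\xi-y_i)\big].
\]
Both $\xi+y_i$ and $\xi-y_i$ solve $\dot\nu=1+g'(\nu)$, so one is a time translate of the other. The speed changes from $1$ to $2$, so $y_i$ is exactly doubled, and $|y_i|$ is monotone on the way. Behind the prism $P=-2\xi$. We continue it by a function of $\xi$ with negative derivative that ends as $-\xi$.

\smallskip\emph{Fans.} Shift the halves $\{\pm y_1\ge0\}$ of $[-1,1]^{d-1}$ apart by $\pm\frac12$, using the two plates given by the Lipschitz function $P=-\xi+W(\xi-\xi_*-\kappa|y_1|)$ with small $\delta$. Each half stays in its half-space, because $D\ge0$. Repeat this in the other coordinates. Each of the $2^{d-1}$ resulting beams is then centred in its own dyadic subcube of $[-2,2]^{d-1}$. Iterate $n$ times at successively halved scales, and then halve the sides of all beams as often as desired by reversed prisms.

The result is a \emph{fan}: $2^{n(d-1)}$ pipes with disjoint interiors, leading from the dyadic subcubes of $[-1,1]^{d-1}$ to arbitrarily small cubes with fixed distinct centres, its \emph{tips}. The function $P$ is Lipschitz on their union. The lengths form a geometric series, so the fan fits into $[0,C_0]\times[-2,2]^{d-1}$, with $C_0\ge2$ depending only on $d$. A fan with $n=0$ is a \emph{funnel}.

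\medskip\noindent\emph{Step 2: two blocks.}
Since $m>2$, we can fix $\lambda\in(\frac1{m-1},1)$ and a negative integer power $\rho$ of $2$ with $16^d\rho\le\rho^\lambda$. Put $Q:=[-1,1]^d$, $\ell:=1/(16C_0)$, $R:=[-\ell,\ell]^{d-1}$ and $y_*:=(\frac12,0,\dots,0)\in\R^{d-1}$. The cube $Q$ has three \emph{ports}, an inlet and two outlets:
\[
I:=\{-1\}\times R,\qquad A:=\{1\}\times R,\qquad B:=\{1\}\times(R+y_*).
\]
The straight pipes in $\{\frac{15}{16}\le|\xi|\le1\}$ adjacent to them are called \emph{collars}. A subcube $Q_i=x_i+\rho Q$ has the corresponding ports $I_i,A_i,B_i$.

\smallskip\emph{The splitting block.} Let $N=2^{n(d-1)}$ be the largest such power not exceeding $(8\rho)^{-d}$. Then
\begin{equation}\label{dilute}
(N\rho^{d-1})^{-1}\le16^d\rho\le\rho^\lambda .
\end{equation}
Choose distinct $x_1,\dots,x_N\in8\rho\mathbb Z^d\cap[-\frac12,\frac12]^d$. We connect the $i$-th dyadic subcube of $I$ to $I_i$, and we connect $A_i$ and $B_i$ to the $i$-th dyadic subcubes of $A$ and $B$.

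To do so, attach fans to the collars and funnels to the outside of the ports of each $Q_i$, reversed where necessary. Join corresponding tips by polygonal graphs over the $\xi$-axis that begin and end parallel to this axis and run through the gaps between the cubes $x_i+2\rho Q$. As $d\ge3$, graphs in general position are disjoint. Make all tips equal in size and small, and follow the graphs with plates.

\smallskip\emph{The switch of thickness $\delta\le\ell/2$.} There is only one subcube, $Q_1=(0,-y_*)+\rho Q$. On the two components of
\[
\{\tfrac34\le|\xi|\le1\}\times\operatorname{conv}\big(2R\cup(2R-y_*)\big),
\]
let $P$ be given by plates of thickness $\delta$ with $\kappa=1/32$ and $\xi_*=\mp7/8$. The left plate shifts by $-y_*$ and the right plate by $y_*$. On $[-\frac34,\frac34]\times2R$ let $P=-\xi$. Thus in the \emph{channel} $[-1,1]\times2R$,
\begin{equation}\label{wall}
P\ge-\xi,\quad\text{with equality outside a set of volume }O(\delta).
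\end{equation}
Using funnels and plates as before, add three disjoint pipes that avoid the channel and do not depend on $\delta$:
\[
\{-\tfrac34\}\times(R-y_*)\to I_1,\qquad B_1\to\{\tfrac34\}\times(R-y_*),\qquad A_1\to\{\tfrac34\}\times(R+y_*).
\]
Continue the last one straight to $B$. Altogether, pipes lead from $I$ to $I_1$, from $B_1$ to $A$, and from $A_1$ to $B$.

In both blocks, $P+\xi$ vanishes near the places where different pieces meet each other, $\partial Q$ or a subcube. By McShane's theorem it extends to a Lipschitz function on $\R^d$ that vanishes outside $Q$ and on the subcubes. Its Lipschitz constant is independent of $\delta$.

\medskip\noindent\emph{Step 3: the potential.}
After a translation, $[-t_*,t_*]^d\subset\Omega$ for some $t_*>0$. Let $j_0$ be a large integer that is not a square. From now on, $c$ and $C$ do not depend on $j_0$, $j$ or $k$.

For $j\ge j_0$ let $r_j:=\rho^j$. If $j$ is a square, let $H_j$ be the extension of $P+\xi$ for the switch of thickness $j^{-8}$. Otherwise let $H_j$ be the extension for the splitting block. Generation $j_0$ consists of the cube $r_{j_0}Q$. In each cube $x_*+r_jQ$ of generation $j$ we place a copy of the $j$-th block, and its subcubes belong to generation $j+1$. Define
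\[
V(x):=-\xi+\sum_{j\ge j_0}\ \sum_{x_*+r_jQ\text{ of generation }j}r_jH_j\Big(\frac{x-x_*}{r_j}\Big),
\]
and let $V_k$ be the same expression with $j<k$. At a.e.\ point at most one summand has a nonzero gradient. So $V$ and $V_k$ have Lipschitz constants at most $C$.

Let $N_j$ be the number of cubes of generation $j$. Define a flux $\mathfrak m$ and heights $h_j$ by
\[
h_{j_0}:=r_{j_0}^2,\qquad N_jr_j^{d-1}h_j=\mathfrak m\quad\text{for all }j .
\]
The quotient $h_{j+1}/h_j$ equals $\rho^{1-d}$ if $j$ is a square, and it is bounded by \eqref{dilute} otherwise. Hence $h_j\le r_j^\lambda\rho^{-d\sqrt j}$. As $\lambda(m-1)>1$,
\begin{equation}\label{small}
h_j^{m-1}/r_j\le Ce^{-cj}.
\end{equation}

\medskip\noindent\emph{Step 4: almost stationary streams.}
Choose smooth $\zeta_j:\R^{d-1}\to[0,1]$ with $|\nabla^i\zeta_j|\le Cj^{2i}$ for $i\le3$, such that $\zeta_j=0$ within distance $j^{-2}$ of $\R^{d-1}\setminus R$ and $\zeta_j=1$ beyond distance $2j^{-2}$.

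Fix a square $k>j_0$. By \emph{level} $j<k$ we mean the cubes of generation $j$ without their subcubes. Level $k$ consists of the whole cubes of generation $k$. We define a density $U$ which, for every cube of generation $j\le k$, has the rescaled profile $h_j\zeta_j^4$ on the inlet and on one outlet, called \emph{active}.
\begin{itemize}
\item At level $k$, the profile runs straight through the channel, and $A$ is active.
\item At level $j<k$, we extend the profiles on the inlets and active outlets of the subcubes along the pipes, by $\dv(U\nabla V_k)=0$, up to the collars. They arrive with height $h_j$. In each of the two collars concerned, we interpolate between $U^{1/4}$ and $h_j^{1/4}\zeta_j$ with a fixed smooth cutoff in $\xi$ that is constant near both ends.
\item Outside $r_{j_0}Q$, the two profiles continue parallel to the $\xi$-axis. Elsewhere $U=0$.
\end{itemize}
A splitting block keeps the letter of the active outlet, and a switch changes it. So the active outlet of $r_{j_0}Q$ alternates as $k$ runs through the squares.

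The two profiles in a collar agree outside a fraction $O(j^{-2})$ of the cross-section. Hence
\begin{equation}\label{div}
\int_{\text{level }j}|\dv(U\nabla V_k)|\le C\mathfrak mj^{-2}.
\end{equation}
Put $M_j:=j^2$ if $j$ is not a square or $j=k$. For squares $j<k$ put $M_j:=j^M$, with a large fixed $M$. Let $l_j:=r_j/M_j$. On the ball of radius $cl_j$ around any point of $\supp U$ at level $j$, we have $V\ge V_k$, the functions $V_k$ and $U^{1/4}$ are smooth, and
\begin{equation}\label{bounds}
|\nabla^iV_k|\le Cl_j^{1-i}\quad(1\le i\le3),\qquad|\nabla^iU^{1/4}|\le C(M_jh_j)^{1/4}l_j^{-i}\quad(0\le i\le3).
\end{equation}
Indeed, $\supp U$ keeps a distance $cj^{-2}r_j$ from the sides of the pipes and channels. So these balls meet level $k$ only in the channels, where \eqref{wall} applies. Apart from the thin plates, only finitely many shapes of pipes occur. For the thin plates, the formulas of Step 1 give bounds that are polynomial in $j$. Outside $r_{j_0}Q$ the same statements hold with $j=j_0$.

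\medskip\noindent\emph{Step 5: approximate solutions.}
Fix $0\le\chi\in C_c^\infty((-\frac23t_*,-\frac13t_*))$, $\chi\not\equiv0$. For $0\le t\le\frac76t_*$ put
\[
u:=U\mathsf g,\qquad\mathsf g(t,\xi):=\chi(\xi-t)^4e^{2\xi^2},\qquad p:=\min\{V,V_k\}+F'(u).
\]
For large $j_0$, the datum $u_0:=u(0)\in C_c^\infty(\Omega)$ does not depend on $k$. According to the active outlet, $u(t_*)$ is one of two functions $u^A,u^B$. These do not depend on $k$, have disjoint supports, and have mass at least $c\mathfrak m$.

The function $F'(u)$ is a multiple of $(u^{1/4})^{4(m-1)}$, and $4(m-1)>3$. By \eqref{small} and \eqref{bounds}, $p$ has Lipschitz constant at most $C$. On the balls above, $p=V_k+F'(u)$ satisfies the same bounds as $V_k$. The residual is
\begin{align*}
\mathcal R&:=\partial_tu-\dv(u\nabla p)+4pu\\
&=-\mathsf g\dv(U\nabla V_k)+U(\partial_t\mathsf g-\nabla\mathsf g\cdot\nabla V_k+4V_k\mathsf g)-\Delta L_F(u)+4uF'(u).
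\end{align*}
The first two terms vanish outside $r_{j_0}Q$. Level $j$ has volume at most $CN_jr_j^d$, and the outer beams have volume at most $Cr_{j_0}^{d-1}$. By \eqref{small}--\eqref{bounds},
\begin{equation}\label{res}
\|\mathcal R(t)\|\le C\mathfrak m\Big[\sum_{j=j_0}^k\Big(j^{-2}+M_jr_j+M_j^{m+2}\frac{h_j^{m-1}}{r_j}\Big)+j_0^{2m+4}r_{j_0}^{2m-4}\Big]\le\frac{C\mathfrak m}{j_0}.
\end{equation}

\medskip\noindent\emph{Step 6: the scheme follows $u$.}
Let $\tau=\tau_k:=k^{-7}r_k$. Below, $o(1)$ refers to $k\to\infty$ with $j_0$ fixed. Every square $j<k$ satisfies $k-j\ge\sqrt k$, so
\begin{equation}\label{resolve}
\sum_{j=j_0}^k\frac{\tau M_j^3}{r_j}\le\frac Ck+Ck^{3M}\rho^{\sqrt k}=o(1).
\end{equation}
In particular $\tau/l_j\to0$ uniformly in $j$.

Fix $t=n\tau$. Define $a,b,T,\omega$ from $p=p(t)$ as in Sect.~\ref{sec1}, and put
\[
\tilde u^n:=\beta(p-V)=\beta\big(F'(u(t))-(V-V_k)^+\big),\qquad f^n:=T_\#(\omega\tilde u^n).
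\]
Then $0\le\tilde u^n\le u(t)$, with equality outside the thin plates of level $k$. By \eqref{wall},
\begin{equation}\label{jump}
\|u(t)-\tilde u^n\|\le CN_kr_k^dk^{-8}h_k=C\mathfrak m\tau/k .
\end{equation}

We check that $(\tilde u^n,p)$ is an optimal pair for $f^n$. Let $x\in\supp u(t)$ be at level $j$, and let $x'$ maximize $\sfc(\cdot-T(x))/a$. Comparison with the point $T(x)$ gives
\[
|x'-T(x)|^2\le-\log\sfc(x'-T(x))\le\log a(T(x))-\log a(x')\le C\tau|x'-T(x)| .
\]
Hence $x'\in B_{C\tau}(x)$. On this ball $\log\sfc(\cdot-T(x))-\log a$ is strictly concave, since $\tau/l_j$ is small. By \eqref{T}, $x$ is a critical point of it. So $x'=x$, and $(\mathrm{id},T)_\#(a\tilde u^n)$ is a measure on the contact set with marginals $a\tilde u^n$ and $bf^n$.

On the balls of Step 4, \eqref{T} gives
\[
T=\mathrm{id}+\tau\nabla p+O(\tau^2),\qquad\nabla T=\mathrm{Id}+\tau\nabla^2p+O(\tau^2/l_j),\qquad\omega=1+4\tau p+O(\tau^2).
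\]
Thus $T$ is a diffeomorphism near $\supp u(t)$, and $f^n\in L^1_+(\Omega)$. By Prop.~\ref{pair}, $\tilde u^n=Jf^n$. Moreover, Taylor expansion of the density $(\omega u/\det\nabla T)\circ T^{-1}$ and of $u(t-\tau)$ gives
\[
T_\#(\omega u(t))-u(t-\tau)=\tau\mathcal R(t)+O(M_jh_j\tau^2l_j^{-2})
\]
on these balls, and the left-hand side vanishes elsewhere. The remainder has integral at most $C\mathfrak m\tau^2M_j^3/r_j$ near level $j$, and $\mathfrak m\tau\,o(1)$ near the outer beams. With \eqref{res}--\eqref{jump} we obtain
\[
\|f^n-\tilde u^{n-1}\|\le\mathfrak m\tau\big(C/j_0+o(1)\big).
\]
By Lem.~\ref{exist}(2) and Cor.~\ref{comp}(2), $J$ has Lipschitz constant $1+C\tau$ on $L^1_+(\Omega)$. Hence
\[
\|J^nu_0-\tilde u^n\|\le(1+C\tau)\big(\|J^{n-1}u_0-\tilde u^{n-1}\|+\|\tilde u^{n-1}-f^n\|\big).
\]
Since $\tilde u^0=u_0$, it follows that
\[
\|u_{\tau_k}(t_*)-u(t_*)\|\le\mathfrak m\big(C/j_0+o(1)\big).
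\]

Now fix $j_0$ so large that $C\mathfrak m/j_0<\frac13\|u^A-u^B\|$. Extract one Generalized Minimizing Movement along the even squares $k$ and one along the odd squares. The norm is weakly lower semicontinuous. So at time $t_*$, one of them lies within $\frac13\|u^A-u^B\|$ of $u^A$, and the other lies within the same distance of $u^B$. They are therefore different. Discrete solutions are unique, so $\mathrm{MM}(\Phi;u_0)=\emptyset$. \qed

\subsection{Comments and outlook}\label{sec35}

Thm.~\ref{thmB} is a selection principle: the scheme picks the solution $\mathsf S_tu_0=\lim_{\varepsilon\downarrow0}\mathsf S_t(u_0+\varepsilon)$.

\begin{ex}
Let $V\equiv0$ and let $F$ be regular. Then $\mathsf S_t0$ is the maximal solution of $\Theta'=-4\Theta F'(\Theta)$, $\Theta(0)=0$. It differs from the weak solution $u\equiv0$ exactly if $F'(0)=-\infty$ and $\int_0\mathrm ds/(s|F'(s)|)<\infty$. This applies to $F(s)=-s^q+s^m$ for all $0<q<1<m$, in every dimension. For $q=\frac12$ and $d\le2$, where $\cE$ is geodesically convex, the departure from zero was observed in \cite[Sect.~3.3]{Fl} and \cite[Sect.~2]{LM}.
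\end{ex}

Thm.~\ref{thmC} shows that Ass.~\ref{assD} cannot be dropped. For pure powers, the only case we leave undecided is whether the scheme converges for all Lipschitz potentials when $d=2$ and $m>2$. Our construction needs three disjoint systems of pipes that reach the same subcubes, which the plane does not allow. We also do not know whether Ass.~\ref{assZ} is needed for nonconstant $V$, and our proof gives no rate of convergence.

\begin{thebibliography}{99}\small
\bibitem{AE} J.~Aguirre and M.~Escobedo, \emph{A Cauchy problem for $u_t-\Delta u=u^p$ with $0<p<1$. Asymptotic behaviour of solutions}, Ann. Fac. Sci. Toulouse Math. 8 (1986/87).
\bibitem{AL} H.~W.~Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983).
\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.
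\bibitem{BP} H.~Brezis and A.~Pazy, \emph{Convergence and approximation of semigroups of nonlinear operators in Banach spaces}, J. Funct. Anal. 9 (1972).
\bibitem{CPSV} L.~Chizat, G.~Peyr\'e, B.~Schmitzer and F.-X.~Vialard, \emph{An interpolating distance between optimal transport and Fisher-Rao metrics}, Found. Comput. Math. 18 (2018).
\bibitem{CCS} G.~Ciampa, G.~Crippa and S.~Spirito, \emph{Smooth approximation is not a selection principle for the transport equation with rough vector field}, arXiv:1902.08084.
\bibitem{CoCS} M.~Colombo, G.~Crippa and M.~Sorella, \emph{Anomalous dissipation and lack of selection in the Obukhov-Corrsin theory of scalar turbulence}, Ann. PDE 9 (2023).
\bibitem{CL} M.~G.~Crandall and T.~M.~Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971).
\bibitem{DG} E.~De Giorgi, \emph{New problems on minimizing movements}, in: Boundary Value Problems for PDE and Applications, Masson, 1993.
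\bibitem{DLG} C.~De Lellis and V.~Giri, \emph{Smoothing does not give a selection principle for transport equations with bounded autonomous fields}, arXiv:2011.12093.
\bibitem{De} N.~Depauw, \emph{Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan}, C. R. Math. Acad. Sci. Paris 337 (2003).
\bibitem{DC} S.~Di Marino and L.~Chizat, \emph{A tumor growth model of Hele-Shaw type as a gradient flow}, ESAIM Control Optim. Calc. Var. 26 (2020).
\bibitem{Fl} F.~C.~Flei{\ss}ner, \emph{A Minimizing Movement approach to a class of scalar reaction-diffusion equations}, ESAIM Control Optim. Calc. Var. 27 (2021); arXiv:2002.04496.
\bibitem{GM} T.~Gallou\"et and L.~Monsaingeon, \emph{A JKO splitting scheme for Kantorovich-Fisher-Rao gradient flows}, SIAM J. Math. Anal. 49 (2017).
\bibitem{JKT} M.~Jacobs, I.~Kim and J.~Tong, \emph{The $L^1$-contraction principle in optimal transport}, arXiv:2006.09557.
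\bibitem{JKO} R.~Jordan, D.~Kinderlehrer and F.~Otto, \emph{The variational formulation of the Fokker-Planck equation}, SIAM J. Math. Anal. 29 (1998).
\bibitem{KMV} S.~Kondratyev, L.~Monsaingeon and D.~Vorotnikov, \emph{A new optimal transport distance on the space of finite Radon measures}, Adv. Differential Equations 21 (2016).
\bibitem{La} V.~Laschos, \emph{Convex energies and EVI flows in Hellinger-Kantorovich geometry}, arXiv:2611.40057.
\bibitem{LM} V.~Laschos and A.~Mielke, \emph{Evolutionary Variational Inequalities on the Hellinger-Kantorovich and Spherical Hellinger-Kantorovich spaces}, Comm. Partial Differential Equations 51 (2026); arXiv:2207.09815.
\bibitem{LMS} M.~Liero, A.~Mielke and G.~Savar\'e, \emph{Optimal Entropy-Transport problems and a new Hellinger-Kantorovich distance between positive measures}, Invent. Math. 211 (2018).
\bibitem{Ot} F.~Otto, \emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations 131 (1996).
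\bibitem{SKSH} G.~Seo, C.~Kim, H.~Son and H.~J.~Hwang, \emph{A neural JKO scheme for Hellinger-Kantorovich gradient flows via Monge-growth pairs}, arXiv:2610.07602.
\end{thebibliography}

\end{document}
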